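# Simple Layered Superposition Is GDoF-Optimal for Any Number of Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davoodi and Jafar identified a regime of channel strengths in which simple layered superposition (SLS) achieves the generalized degrees of freedom (GDoF) region of the three-user MISO broadcast channel with finite precision CSIT. We prove that SLS is optimal in this regime for every number $K$ of users, and we determine the region. Each point is achieved without time sharing, using at most $2K-1$ Gaussian codewords and successive decoding. The sum GDoF equals the Held–Karp bound of an asymmetric travelling salesman instance. The result extends to cooperative cellular networks with any number of cells. With zero-forcing added, it also extends to partial CSIT in the original regime.

## 1. Previous results and what is new

For the MISO broadcast channel with finite precision channel state information at the transmitter (CSIT), the best previous results known to us are these.

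- For two users, SLS is GDoF-optimal for all channel strengths [5].
- For three users, Davoodi and Jafar [1, Theorem 1] proved that SLS is optimal in the *SLS regime*, defined in (1) below. They gave outer bounds for $K>3$ and left optimality open.
- Chan, Wang and Jafar [2] showed that the extremal gain of cooperation over treating interference as noise in this regime is $\Theta(\log K)$. They called optimality of SLS for $K>3$ plausible but left it open.
- Joudeh and Caire [3] introduced a multi-cell SLS regime, with several users per antenna. They proved optimality for two cells and left larger networks open.

For partial CSIT, Davoodi, Yuan and Jafar [6] found the sum GDoF for two users and for symmetric $K$-user channels. Piovano and Clerckx [7] found the $K$-user region when all links are equally strong.

This paper determines the whole GDoF region in three settings:

1. the SLS regime, for every $K$;
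2. its cellular extension, for any number of cells and users;
3. the SLS regime, for every $K$, with an arbitrary CSIT quality for each user.

The main new step is a converse that combines Fano inequalities along directed trees, with the output entropies acting as potentials. A combinatorial lemma then turns any vector satisfying these tree inequalities into a superposition code.

## 2. Model and results

### The channel

We use the model of [1]. Put $\rho=\sqrt P$ and $[K]=\{1,\dots,K\}$. At time $t\in[n]$, receiver $k\in[K]$ observes

$$Y_k(t)=\sum_{m=1}^M\rho^{\alpha_{km}}G_{km}(t)X_m(t)+Z_k(t),\qquad \alpha_{km}\ge0 .$$

Signals are real, the noise is i.i.d. standard Gaussian, and each antenna has average power at most one. The messages $W_1,\dots,W_K$ are independent and uniform. Messages, noise and channel coefficients are mutually independent. We write $W_S=(W_k)_{k\in S}$.

A family of random variables has *bounded density* if there are constants $f,\Delta\ge1$ with two properties. Each member has magnitude at most $\Delta$. Any $r$ members have conditional joint density at most $f^r$ given any finitely many others.

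- **Finite precision CSIT.** The $G_{km}(t)$ form a bounded density family, and the transmitter knows only their law.
- **Partial CSIT** [6]. Here $G_{km}(t)=\hat G_{km}(t)+\rho^{-\beta_k}\tilde G_{km}(t)$ with $\beta_k\ge0$. All the $\hat G$ and $\tilde G$ together form a bounded density family, and the transmitter knows $\hat G$.

To treat both cases at once, we set $\hat G=0$, $\tilde G=G$ and $\beta=0$ under finite precision. The receivers know the collection $\mathcal G$ of all these variables.

Let $\mathcal C(P)$ be the capacity region. The GDoF region $\mathcal D$ consists of the limits of $R(P)/\log\rho$ as $P\to\infty$, where $R(P)\in\mathcal C(P)$. Logarithms are natural and $\rho\ge16$. The letter $C$ denotes constants depending only on $K,M,\alpha,\beta,f,\Delta$.

### The regimes

The **SLS regime** [1, 2] is defined by $M\ge K$ and

$$\max(\alpha_{im},\alpha_{ji})\le\alpha_{ii},\qquad \alpha_{ji}+\alpha_{im}\le\alpha_{ii}+\alpha_{jm}\qquad(i,j\in[K],\ m\in[M]).\tag{1}$$

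More generally, give each user $i$ a *home antenna* $\mu(i)\in[M]$. Users with the same home antenna form a cell. Write $i\prec j$ if $\mu(i)=\mu(j)$ and $i<j$. The **cellular SLS regime** requires, for all $i,j,m$,

$$\alpha_{im}\le\alpha_{i\mu(i)},\qquad\text{and}\qquad(\alpha_{im}-\alpha_{jm})^+\le\alpha_{i\mu(i)}-\alpha_{j\mu(i)}\ \text{ unless } i\prec j.\tag{2}$$

This follows [3]: the SLS inequalities hold between cells, and users within a cell are ordered by signal-to-noise and signal-to-interference ratios. It allows $M<K$. When $\mu(i)=i$, condition (2) is exactly (1).

### The region

Consider the complete digraph on $V=\{0\}\cup[K]$. For distinct $i,j\in[K]$, define arc costs

$$\delta_{ij}=\max_m(\alpha_{im}-\alpha_{jm}+\beta_j)^+,\qquad \delta_{i0}=\max_m\alpha_{im},\qquad\delta_{0j}=0.$$

Under (1), these are $\delta_{ij}=\alpha_{ii}-\alpha_{ji}+\beta_j$ and $\delta_{i0}=\alpha_{ii}$.

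A *circulation* $x$ is a nonnegative weighting of the arcs with inflow equal to outflow at every vertex. Put

$$x^{\rm in}(S)=\sum_{i\notin S,\ j\in S}x_{ij},\qquad \lambda_k(x)=\min_{S:\ k\in S\subseteq[K]}x^{\rm in}(S).$$

Thus $\lambda_k(x)$ is the minimum cut from $0$ to $k$. Define

$$\mathcal R(\delta)=\Big\{d\in\mathbb R_+^K:\ \sum_k\lambda_k(x)\,d_k\le\sum_{i\ne j}\delta_{ij}x_{ij}\ \text{ for every circulation }x\Big\}.\tag{3}$$

Proposition 5 shows that this is a polytope with a linear description of polynomial size.

**Theorem 1 (main result).** *Assume finite precision CSIT and (1), or more generally (2). For every $K$,*

$$\mathcal D=\mathcal R(\delta).$$

*Every point is achieved by SLS without time sharing, using at most $2K-1$ independent Gaussian codewords and successive decoding. Moreover, for every $R\in\mathcal C(P)$, such a scheme achieves the rates $(R_k-C\log\log P)^+$.*

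**Theorem 2.** *Assume partial CSIT with arbitrary $\beta_1,\dots,\beta_K\ge0$, and (1). Then the conclusions of Theorem 1 hold for SLS followed by a zero-forcing precoder.*

The converse needs no condition on the channel strengths.

**Theorem 3.** *For all $K,M,\alpha$ and in both CSIT models, every $R\in\mathcal C(P)$ satisfies*

$$\left(\frac{(R_k-C\log\log\rho)^+}{\log\rho}\right)_{k\in[K]}\in\mathcal R(\delta).$$

*In particular, $\mathcal D\subseteq\mathcal R(\delta)$.*

For $K=3$, the inequalities of [1, Theorem 1] are instances of (3). They come from directed cycles through $0$, and from relabellings of the circulation with unit weight on the arcs $02,03,12,21,23,31,10,30$.

Some restriction is needed for equality in Theorem 3. Appendix A of [1] gives a three-user channel outside these regimes that satisfies a stronger bound.

## 3. From trees to layers

A *rooted tree* is a directed tree with all arcs pointing away from the root $0$. It need not span all vertices. For vertex weights $d$ and arc costs $c$, let $d(T)$ be the total weight of the non-root vertices of $T$, and let $c(T)$ be its total arc cost. A family of sets is *laminar* if any two members are nested or disjoint.

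The next lemma is closely related, by duality, to the arborescence packing theorem of Bang-Jensen, Frank and Jackson [9]. Our direct proof adapts the cost reduction and cycle contraction of Edmonds [8], which Dezfuli, Friggstad, Post and Swamy [10] used for prize-collecting trees.

**Lemma 4.** *Let $N$ be a finite set not containing $0$, and let $d\in\mathbb R_+^N$. Give each arc $(i,j)$, with $i\in N\cup\{0\}$, $j\in N$ and $i\neq j$, a cost $c_{ij}\ge0$. Suppose $d(T)\le c(T)$ for every rooted tree $T$.*

*Then there are a laminar family $\mathcal L$ of subsets of $N$, numbers $y_{S,k}\ge0$ for $k\in S\in\mathcal L$, and numbers $p_i\ge0$ with $p_0=0$, such that*

$$d_k=\sum_{S\ni k}y_{S,k},\qquad \sum_{S:\ j\in S,\ i\notin S}y_S\le c_{ij}+p_i-p_j$$

*for all $k$ and all arcs $(i,j)$. Here $y_S=\sum_{k\in S}y_{S,k}$.*

*Proof.* Use induction on $|N|$. The case $N=\emptyset$ is trivial.

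*Step 1: reduce the costs.* For $a,b\in\mathbb R_+^N$, with $b_0=0$, put

$$d'_j=d_j-a_j,\qquad c'_{ij}=c_{ij}-a_j-b_j+b_i .$$

Call $(a,b)$ feasible if $d'\ge0$, $c'\ge0$, and $d'(T)\le c'(T)$ for all rooted trees. The feasible set contains $(0,0)$ and is closed. It is bounded because $a_j+b_j\le c_{0j}$. Choose a feasible pair maximizing $\sum_j(a_j+b_j)$.

We claim that every $j\in N$ has an entering arc of $c'$-cost zero. Suppose instead that all arcs entering $j$ have positive cost, and let $\varepsilon>0$ be small.

If $d'_j>0$, increase $a_j$ by $\varepsilon$. For each tree containing $j$, both sides of its inequality decrease by $\varepsilon$. Other trees are unaffected.

If $d'_j=0$, increase $b_j$ by $\varepsilon$. All costs remain nonnegative, and trees avoiding $j$ are unaffected. If $j$ has a child in $T$, the cost of $T$ does not decrease. If $j$ is a leaf of $T$, the new cost of $T$ is at least

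$$c'(T-j)\ge d'(T-j)=d'(T).$$

In both cases the new pair is feasible, contradicting maximality. This proves the claim.

Choose one zero-cost entering arc for each $j\in N$. If these arcs contain no cycle, they form a spanning rooted tree of cost zero, so $d'=0$. Then the singletons, with $y_{\{j\},j}=a_j$ and $p=b$, satisfy the lemma.

*Step 2: contract a cycle.* Otherwise there is a zero-cost directed cycle $\Omega$ in $N$, with at least two vertices. Contract it to a vertex $*$, and let $\pi$ be the contraction map. Give $*$ the weight $d'(\Omega)=\sum_{k\in\Omega}d'_k$, and keep the other weights $d'_k$. Give each contracted arc the least $c'$-cost of its preimages.

The contracted instance satisfies the hypothesis. This is immediate for trees avoiding $*$. For a tree containing $*$, replace each arc by a cheapest preimage. The arc entering $*$ then enters some $v\in\Omega$. Add all arcs of $\Omega$ except the one entering $v$. This gives a rooted tree with the same cost and the same weight.

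Induction yields $\hat{\mathcal L},\hat y,\hat p$ for the contracted instance. Replace each set by its preimage under $\pi$. Divide each amount $\hat y_{\hat S,*}$ among the $k\in\Omega$ in proportion to $d'_k$; these amounts all vanish if $d'(\Omega)=0$. Finally, include all singletons, add $a_j$ to $y_{\{j\},j}$, and put $p_i=b_i+\hat p_{\pi(i)}$.

The resulting family is laminar, and the amounts assigned to $k$ sum to $d'_k+a_k=d_k$. For each arc,

$$\sum_{S:\ j\in S,\ i\notin S}y_S\le a_j+c'_{ij}+\hat p_{\pi(i)}-\hat p_{\pi(j)}=c_{ij}+p_i-p_j .$$

If $\pi(i)\ne\pi(j)$, the inequality follows from the induction hypothesis. If $\pi(i)=\pi(j)$, it holds because no lifted set separates $i$ from $j$, and $c'_{ij}\ge0$. ∎

A **layering** of $d$ consists of a vector $u\in\mathbb R^V$ with $u_0=0$ and numbers $y_{S,k}\ge0$, for $k\in S\subseteq[K]$, such that

$$d_k=\sum_{S\ni k}y_{S,k}\quad(k\in[K]),\qquad\sum_{S:\ j\in S,\ i\notin S}y_S\le\delta_{ij}-u_i+u_j\quad(i\ne j\in V).\tag{4}$$

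As before, $y_S=\sum_{k\in S}y_{S,k}$.

**Proposition 5.** *Let $\delta\ge0$ be any arc costs on $V$, and let $d\in\mathbb R_+^K$. The following are equivalent.*

**(a)** *There is $h\in\mathbb R^V$ with $h_0=0$ such that the costs $c_{ij}=\delta_{ij}-h_i+h_j$ are nonnegative and $d(T)\le c(T)$ for every rooted tree $T$.*

**(b)** *$d$ has a layering whose support $\{S:y_S>0\}$ is laminar.*

**(c)** *$d$ has a layering.*

**(d)** *There are $u\in\mathbb R^V$ and $z\in\mathbb R^{V\times[K]}$ with $u_0=0$, $z_{0k}=0$, $z_{kk}=d_k$, and*
$$\sum_k(z_{jk}-z_{ik})^+\le\delta_{ij}-u_i+u_j\qquad(i\ne j\in V).$$

**(e)** *$d\in\mathcal R(\delta)$.*

*Moreover, in (3) it suffices to use a finite set $\mathcal X_K$ of integer circulations that depends only on $K$.*

*Proof.* (a)⇒(b). Apply Lemma 4 and put $u=h-p$. This gives (4) for $j\ne0$. For $j=0$, (4) says $u_i\le\delta_{i0}$, which follows from $c_{i0}\ge0$ and $p_i\ge0$.

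(b)⇒(c) is trivial.

(c)⇒(d). Take $z_{ik}=\sum_{S\supseteq\{i,k\}}y_{S,k}$.

(d)⇒(a). Take $h=u$, so that $c\ge0$. For each user $k$ in $T$, the terms $(z_{jk}-z_{ik})^+$ along the path from $0$ to $k$ sum to at least $d_k$. Summing over $k$ gives $d(T)\le c(T)$.

(c)⇒(e). Multiply the arc inequalities in (4) by $x_{ij}$ and add. The terms in $u$ cancel, so

$$\delta\cdot x\ge\sum_{S,k}y_{S,k}\,x^{\rm in}(S)\ge\sum_k\lambda_k(x)d_k.$$

(e)⇒(c). If (4) is infeasible, Farkas' lemma gives a circulation $x$ and $w\in\mathbb R^K$ such that

$$x^{\rm in}(S)\ge w_k\quad(k\in S\subseteq[K]),\qquad \delta\cdot x<w\cdot d .$$

Since $d\ge0$, we may replace $w$ by its positive part. The pairs consisting of a circulation $x$ and a vector $w\ge0$ that satisfy these cut inequalities form a rational polyhedral cone depending only on $K$. Fix finitely many integer generators of this cone, and let $\mathcal X_K$ be their $x$-parts. Some generator satisfies $\delta\cdot x<w\cdot d$. As $\lambda_k(x)\ge w_k$, its circulation violates (3). This also proves the last assertion. ∎

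## 4. The converse

Fix a code of length $n$. Put

$$\bar Y_k(t)=Y_k(t)-Z_k(t),\qquad B_k=\big(\lfloor\bar Y_k(t)\rfloor\big)_{t\in[n]},\qquad B_0=0.$$

The next lemma is a form of the aligned images bound of Davoodi and Jafar [4]; see also [1, Lemma 1] and [6]. We include a short proof that works directly under the average power constraint.

**Lemma 6.** *For $S\subseteq[K]$, $i\in[K]$ and $j\in V\setminus\{i\}$,*

$$H(B_i\mid W_S,\mathcal G)-H(B_j\mid W_S,\mathcal G)\le n(\delta_{ij}\log\rho+C\log\log\rho).$$

*Proof.* The power constraint gives

$$\frac1n\sum_t\mathbb E\,\bar Y_i(t)^2\le C\rho^{2\delta_{i0}}.\tag{5}$$

An integer random variable with second moment $v$ has entropy at most $\frac12\log(2\pi e(v+\frac1{12}))$. Hence $H(B_i)\le n(\delta_{i0}\log\rho+C)$, which proves the case $j=0$. The same bound shows that all entropies below are finite.

Let $j\ne0$. Write $B=B_j$ and $A(t)=\lfloor\rho^{-\delta_{ij}}\bar Y_i(t)\rfloor$. Given $A(t)$, the variable $B_i(t)$ has at most $3\rho^{\delta_{ij}}$ possible values.

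Let $\Theta$ consist of $W_S$, all of $\hat G$, and the variables $\tilde G_{im}(t)$ of receiver $i$. Let $\Gamma$ consist of the variables $\tilde G_{jm}(t)$ of receiver $j$. Given $\Theta$, the input $X$ is independent of the remaining channel variables. It therefore suffices to prove

$$H(A\mid\Theta)-H(B\mid\Theta,\Gamma)\le Cn\log\log\rho.\tag{6}$$

Conditionally on $\Theta$, let $X'$ be a copy of $X$ independent of $(X,\Gamma)$. Define $A',B'$ from $X'$ using the same channel coefficients. Put

$$D_t=\max_m\rho^{\alpha_{jm}-\beta_j}|X_m(t)-X'_m(t)|.$$

Since $\alpha_{im}-\delta_{ij}\le\alpha_{jm}-\beta_j$, we have $|A(t)-A'(t)|\le1+2M\Delta D_t$.

Condition on $(\Theta,X,X')$. For each $t$ with $D_t\ge1$, select one variable $\tilde G_{jm}(t)$ whose index $m$ attains the maximum. Condition also on the unselected entries of $\Gamma$. The event $B=B'$ confines each selected variable to an interval of length $2/D_t$. Bounded density gives

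$$\Pr(B=B'\mid\Theta,X,X')\le\prod_t\frac{2f}{\max(1,D_t)}\le\prod_t\frac{C}{1+|A(t)-A'(t)|}.\tag{7}$$

Set $\varepsilon=1/\log\rho$, and put $\omega(a)=\prod_t(1+|a_t|)^{-\varepsilon}$ for $a\in\mathbb Z^n$. For every integer $r'$,

$$\sum_{r\in\mathbb Z}\frac{(1+|r|)^{-\varepsilon}}{1+|r-r'|}\le\sum_{r\in\mathbb Z}\Big[(1+|r|)^{-1-\varepsilon}+(1+|r-r'|)^{-1-\varepsilon}\Big]\le2+\frac4\varepsilon.\tag{8}$$

Let $p(\cdot\mid\Theta)$ and $q(\cdot\mid\Theta,\Gamma)$ be the conditional mass functions of $A$ and $B$. Then $q(B\mid\Theta,\Gamma)=\Pr(B'=B\mid\Theta,\Gamma,X)$. Also, $A$ and $A'$ are independent given $\Theta$. By (7) and (8),

$$\mathbb E\,\frac{q(B\mid\Theta,\Gamma)\,\omega(A)}{p(A\mid\Theta)}
=\mathbb E\,\frac{\mathbf 1\{B=B'\}\,\omega(A)}{p(A\mid\Theta)}
\le\mathbb E\sum_{a\in\mathbb Z^n}\omega(a)\prod_t\frac C{1+|a_t-A'(t)|}\le(C\log\rho)^n .$$

Jensen's inequality now gives

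$$H(A\mid\Theta)-H(B\mid\Theta,\Gamma)\le n\log(C\log\rho)+\varepsilon\sum_t\mathbb E\log(1+|A(t)|).$$

By (5) and concavity, the last term is at most $Cn$. This proves (6). ∎

**Proof of Theorem 3.** For $k\in V$, define

$$h_k=\frac{H(B_k\mid\mathcal G)}{n\log\rho},\qquad I_k(S)=\frac{I(W_S;B_k\mid\mathcal G)}{n\log\rho}.$$

Thus $h_0=0$ and $I_0\equiv0$. For $k\in[K]$, put $d_k^*=I_k(\{k\})$.

Let $\delta'$ be obtained by adding $C\log\log\rho/\log\rho$ to every arc cost, and put $c_{ij}=\delta'_{ij}-h_i+h_j$. For every arc and every $S\subseteq[K]$,

$$I_j(S)-I_i(S)\le c_{ij}.\tag{9}$$

For $i\ne0$ this is Lemma 6. For $i=0$ it follows from $I_j(S)\le h_j$. Taking $S=\emptyset$ shows that $c\ge0$.

The messages are independent given $\mathcal G$. Hence, for disjoint $S$ and $S'$,

$$I_j(S\cup S')\ge I_j(S)+I_j(S').$$

Let $T$ be a rooted tree. For a non-root vertex $j$, let $T_j$ be the set consisting of $j$ and its descendants. Then

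$$d_j^*\le I_j(T_j)-\sum_{l\text{ a child of }j}I_j(T_l).$$

Sum over the non-root vertices, regroup by arcs, and apply (9):

$$d^*(T)\le\sum_{(i,j)\in T}\big[I_j(T_j)-I_i(T_j)\big]\le c(T).$$

Thus $d^*$ satisfies Proposition 5(a) for the costs $\delta'$, and so $d^*\in\mathcal R(\delta')$.

It remains to compare $d^*$ with the rates. Each coordinate of $Y_k-B_k$ is the sum of a standard Gaussian and an independent variable in $[0,1)$. Writing $\mathsf h$ for differential entropy, we get

$$I(W_k;Y_k\mid B_k,\mathcal G)\le\mathsf h(Y_k-B_k)-\mathsf h(Z_k)\le\tfrac n2\log2 .$$

Along a sequence of codes achieving $R$, Fano's inequality therefore gives

$$R_k\le d_k^*\log\rho+\tfrac12\log2+o(1).$$

Since $\mathcal X_K$ is finite, there is a single constant $C$ such that

$$\sum_k\lambda_k(x)R_k\le(\delta\cdot x)\log\rho+C\log\log\rho\qquad(x\in\mathcal X_K).\tag{10}$$

With this $C$, put $d_k=(R_k-C\log\log\rho)^+/\log\rho$, and fix $x\in\mathcal X_K$. If $\sum_k\lambda_k(x)d_k=0$, the inequality in (3) holds trivially. Otherwise some $k$ has $d_k>0$ and $\lambda_k(x)\ge1$, since $x$ is integral. That rate was reduced by the full $C\log\log\rho$, so (10) gives the inequality in (3). Hence $d\in\mathcal R(\delta)$. ∎

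## 5. Achievability

Fix $d\in\mathcal R(\delta)$. By Proposition 5, it has a layering with laminar support $\mathcal L$. A laminar family of nonempty subsets of $[K]$ has at most $2K-1$ members.

For each $S\in\mathcal L$, use an independent i.i.d. standard Gaussian codebook of rate $(y_S\log\rho-C_0)^+$, where $C_0$ is a sufficiently large constant. Let $U_S$ be the transmitted codeword. A fraction $y_{S,k}/y_S$ of its rate carries a submessage of user $k$. If each user decodes all codewords whose sets contain it, then

$$R_k\ge d_k\log\rho-C.\tag{11}$$

The constants below do not depend on $d$. Thus (11) and Theorem 3 imply all assertions of Theorems 1 and 2. It remains to specify the transmitted signals and verify decoding.

### 5.1 Three preliminary facts

Define the depth of a set and the interference floor of a user by

$$a_S=\sum_{S'\supsetneq S}y_{S'},\qquad\tau_j=u_j-\sum_{S\ni j}y_S .$$

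**Lemma 7.** *Let $j\in[K]$ and $S\in\mathcal L$.*

1. *$\tau_j\ge0$ and $u_j\le\delta_{j0}$.*
2. *For $i\in S\setminus\{j\}$, the number $u_i-\delta_{ij}-a_S$ is at most $u_j-a_S$. If $j\notin S$, it is at most $\tau_j$.*
3. *If $j\in S$, then $u_j-a_S-y_S\ge\tau_j$, and $u_j-a_S-y_S\ge u_j-a_{S'}$ for every $S'\in\mathcal L$ with $S'\subsetneq S$.*

*Proof.* Part 1 is (4) for the arcs $(0,j)$ and $(j,0)$.

For part 2, (4) gives

$$u_i-\delta_{ij}-a_S\le u_j-a_S-\sum_{S':\ j\in S',\ i\notin S'}y_{S'}.$$

This proves the first assertion. Suppose $j\notin S$. By laminarity, any member of $\mathcal L$ containing both $i$ and $j$ strictly contains $S$, so it is counted in $a_S$. Hence $y_{S'}$ is subtracted on the right for every $S'\ni j$, and the right side is at most $\tau_j$.

Part 3 follows from $a_S+y_S=\sum_{S''\supseteq S}y_{S''}$. ∎

The next lemma is the usual successive decoding criterion, in a form that needs no ergodicity.

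**Lemma 8.** *Suppose a receiver observes $\sum_{S\in\mathcal L}g_S(t)U_S(t)+Z(t)$, where the $g_S(t)$ are functions of $\mathcal G$ and $|g_S(t)|\le C\rho^{\ell(S)}$. Let $S_1,\dots,S_r$ be distinct members of $\mathcal L$. Suppose that, for each $s$,*

$$\ell(S_s)-y_{S_s}\ge0,\qquad \ell(S_s)-y_{S_s}\ge\ell(S)\quad\text{for all }S\in\mathcal L\setminus\{S_1,\dots,S_s\},\tag{12}$$

*and that, with probability tending to one as $n\to\infty$,*

$$\frac1n\sum_t\log|g_{S_s}(t)|\ge\ell(S_s)\log\rho-C.\tag{13}$$

*If $C_0$ is large enough, successive decoding of $U_{S_1},\dots,U_{S_r}$ has vanishing average error probability.*

*Proof.* By the union bound, we may analyse stage $s$ with the true earlier codewords subtracted. A codebook of rate zero needs no decoding.

Given $\mathcal G$, the remaining interference plus noise is Gaussian and independent over time. By (12), its standard deviation satisfies $\sigma_t\le C\rho^{\ell(S_s)-y_{S_s}}$. The information density is then a sum of conditionally independent terms with variances at most one and means

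$$\tfrac12\log\big(1+g_{S_s}(t)^2/\sigma_t^2\big)\ge\log|g_{S_s}(t)|-\log\sigma_t .$$

By (13) and Chebyshev's inequality, the sum exceeds $n(y_{S_s}\log\rho-C)$ with probability tending to one. The standard random coding bound for threshold decoding completes the proof. ∎

Finally, we need a way to verify (13). Let $g_1,\dots,g_n$ be distinct members of a bounded density family, and let $\phi_1,\dots,\phi_n$ be functions of finitely many other members. For every real $\phi$ we have $\int_{-\Delta}^{\Delta}|g+\phi|^{-1/2}\,dg\le4\sqrt\Delta$. Conditioning on the other members gives

$$\mathbb E\prod_t|g_t+\phi_t|^{-1/2}\le(4f\sqrt\Delta)^n.\tag{14}$$

By Markov's inequality, $\frac1n\sum_t\log|g_t+\phi_t|\ge-C$ with probability tending to one.

### 5.2 Proof of Theorem 1

Put

$$b_{mS}=\max\{u_i-\delta_{i0}-a_S:\ i\in S,\ \mu(i)=m\},$$

where an empty maximum is $-\infty$ and $\rho^{-\infty}=0$. Antenna $m$ sends

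$$X_m=\kappa\sum_{S\in\mathcal L}\rho^{b_{mS}}U_S .$$

This is an SLS scheme in the sense of [1]. By Lemma 7(1), $b_{mS}\le0$. Choose the constant $\kappa>0$ so that the total power, averaged over codebooks, is at most $1/2$. Once the average error probability is shown to vanish, Markov's inequality gives fixed codebooks that satisfy the power constraints and have vanishing error probability.

Put $\gamma_{ij}=\alpha_{i\mu(i)}-\alpha_{j\mu(i)}$, so that $\gamma_{jj}=0$. Condition (2) says that $\delta_{i0}=\alpha_{i\mu(i)}$, and that $\gamma_{ij}=\delta_{ij}$ for $i\neq j$ unless $i\prec j$.

At receiver $j$, the coefficient of $U_S$ is $\kappa\sum_m\rho^{\alpha_{jm}+b_{mS}}G_{jm}(t)$. Its magnitude is at most $C\rho^{\ell_j(S)}$, where

$$\ell_j(S)=\max_m(\alpha_{jm}+b_{mS})=\max_{i\in S}(u_i-\gamma_{ij}-a_S).\tag{15}$$

It also satisfies (13), by (14) applied to the coefficients of a maximizing antenna. Only (12) remains to be checked.

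Let $\mathcal L_j$ consist of the members of $\mathcal L$ that contain $j$ or some $i\prec j$. We prove the following by induction along each cell.

*Claim.* The family $\mathcal L_j$ has an ordering satisfying (12) for $\ell_j$. For each $S\in\mathcal L_j$, the first maximum in (15) is attained at the home antenna $\mu(j)$.

Let $j'$ be the immediate predecessor of $j$ in its cell. If there is none, put $\mathcal L_{j'}=\emptyset$ and skip the first step. This is always the case when $\mu(i)=i$.

*First step: decode the predecessor's list.* Put $\theta=\gamma_{jj'}$. By (2), $\theta\ge0$ and $\alpha_{jm}\le\alpha_{j'm}+\theta$ for all $m$, with equality at the common home antenna. Hence

$$\ell_j(S)\le\ell_{j'}(S)+\theta\qquad(S\in\mathcal L).$$

For $S\in\mathcal L_{j'}$, the induction hypothesis shows that equality holds and is attained at the home antenna. So the ordering of $\mathcal L_{j'}$ used by $j'$ also satisfies (12) at $j$.

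*Second step: decode the remaining sets containing $j$.* A set $S\in\mathcal L\setminus\mathcal L_{j'}$ contains no $i\prec j$. Thus $\gamma_{ij}=\delta_{ij}$ for all $i\in S\setminus\{j\}$. By (15) and Lemma 7(2),

$$\ell_j(S)=u_j-a_S\quad\text{if }j\in S,\qquad\ell_j(S)\le\tau_j\quad\text{if }j\notin S.$$

In the first case the maximum is attained by $i=j$, hence at the home antenna.

The remaining sets containing $j$ form a chain. Append them to the list from largest to smallest. Lemma 7(3) and $\tau_j\ge0$ give (12) for each appended set. This proves the claim.

By Lemma 8, each receiver decodes every codeword whose set contains it. This gives (11) and proves Theorem 1. ∎

### 5.3 Proof of Theorem 2

Use only the first $K$ antennas, and suppress the time index. For $k,m\in[K]$, put $s_{km}=\alpha_{kk}-\alpha_{km}$. By (1),

$$s_{km}\ge0,\qquad s_{kk}=0,\qquad s_{km}\le s_{ki}+s_{im}.$$

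Let $F$ be the $K\times K$ matrix with entries $F_{km}=\rho^{-s_{km}}\hat G_{km}$. Its adjugate satisfies

$$|\operatorname{adj}(F)_{mi}|\le C\rho^{-s_{mi}}.\tag{16}$$

This is clear for $m=i$. For $m\ne i$, the entry is a signed sum of products $\prod_{k\ne i}F_{k\sigma(k)}$ over permutations $\sigma$ with $\sigma(i)=m$. Each product contains the factors along a path from $m$ to $i$. The triangle inequality and $s\ge0$ give (16).

Transmit $X=\operatorname{adj}(F)Q$, where

$$Q_i=\kappa\sum_{S\in\mathcal L:\ i\in S}\rho^{u_i-\alpha_{ii}-a_S}U_S .$$

By (16) and Lemma 7(1), a small constant $\kappa$ handles the power constraint as before. Since $F\operatorname{adj}(F)=\det(F)I$,

$$Y_j=\rho^{\alpha_{jj}}\det(F)\,Q_j+\sum_{i,m}\rho^{\alpha_{jm}-\beta_j}\tilde G_{jm}\operatorname{adj}(F)_{mi}\,Q_i+Z_j .$$

Condition (1) gives $\alpha_{jm}-s_{mi}\le\alpha_{ji}$. In the double sum, the contribution of $i\in S$ to the coefficient of $U_S$ therefore has magnitude at most

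$$C\rho^{u_i-\delta_{ij}-a_S}\quad(i\ne j),\qquad C\rho^{u_j-a_S}\quad(i=j).$$

By Lemma 7(2), the coefficient bounds of Lemma 8 hold with $\ell(S)=u_j-a_S$ for $S\ni j$, and $\ell(S)=\tau_j$ otherwise. By Lemma 7(1) and 7(3), the sets containing $j$, listed from largest to smallest, satisfy (12).

It remains to check (13) for $S\ni j$. Gaussian elimination gives

$$\det F=\prod_{k=1}^K(\hat G_{kk}+\phi_k),$$

where $\phi_k$ depends only on the entries of the leading $k\times k$ block other than $\hat G_{kk}$. Inductively, each pivot is almost surely nonzero by bounded density. Applying (14) to each factor shows that $\frac1n\sum_t\log|\det F(t)|\ge-C$ with probability tending to one.

The coefficient of $U_S$ can be written as

$$\kappa\rho^{u_j-a_S}\det(F)\,\xi,\qquad \xi=1+\sum_m\psi_m\tilde G_{jm},$$

where the $\psi_m$ are functions of $\hat G$. Condition on $\hat G$. At times when all $|\psi_m|\le1/(2K\Delta)$, we have $|\xi|\ge1/2$. At each other time, select an $m$ with $|\psi_m|>1/(2K\Delta)$. Then

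$$|\xi|\ge\frac{|\tilde G_{jm}+\phi|}{2K\Delta},$$

where $\phi$ involves no selected variable. The computation in (14) gives $\mathbb E\prod_t|\xi(t)|^{-1/2}\le C^n$. Hence $\frac1n\sum_t\log|\xi(t)|\ge-C$ with probability tending to one.

This proves (13). Lemma 8 gives (11), and Theorem 2 follows. ∎

## 6. Consequences

**Corollary 9 (weighted sums).** *Under the hypotheses of Theorem 1 or Theorem 2, for every $w\in\mathbb R_+^K$,*

$$\max_{d\in\mathcal D}w\cdot d=\min\Big\{\delta\cdot x:\ x\text{ a circulation},\ \ x^{\rm in}(S)\ge\max_{k\in S}w_k\ \text{ for all }\emptyset\ne S\subseteq[K]\Big\}.$$

*For rational data, this value and membership in $\mathcal D$ can be computed in polynomial time.*

*Proof.* The right side is the linear programming dual of maximizing $\sum_{S,k}w_ky_{S,k}$ subject to the arc inequalities in (4). After introducing one variable for each positive part, Proposition 5(d) is a linear system with $O(K^3)$ variables and constraints. ∎

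For $w=(1,\dots,1)$, the right side is the Held–Karp relaxation [11] of the asymmetric travelling salesman problem on $(V,\delta)$, in the form used in [12, §2.1].

The next corollary extends the three-user duality observed in [1].

**Corollary 10 (reciprocity).** *Assume finite precision CSIT, $M=K$ and (1). Then $\alpha$ and its transpose have the same GDoF region.*

*Proof.* Condition (1) is invariant under transposition. Extend $\alpha$ by a zero row and a zero column indexed by $0$. Then $\delta_{ij}=\alpha_{ii}-\alpha_{ji}$ on every arc, and the transposed channel has costs $\delta_{ji}+\alpha_{ii}-\alpha_{jj}$. The terms $\alpha_{ii}-\alpha_{jj}$ cancel on a circulation, so its new cost is the old cost of its reversal. Reversal preserves every $\lambda_k$, because a circulation has equal flow into and out of each set. ∎

**Example: subset-sum bounds do not suffice for four users.** For three users, the region of [1] is described by bounds on the sums $\sum_{k\in S}d_k$. Consider finite precision CSIT and

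$$\alpha=\begin{pmatrix}5&5&2&2\\3&5&0&0\\0&2&2&2\\3&5&0&5\end{pmatrix},$$

which satisfies (1). Put unit weight on the arcs $02,21,24,43,03,31,12,10,30$. This is a circulation of cost $12$. Its first four arcs and its next three arcs form arc-disjoint rooted trees, so $\lambda\ge(2,2,2,1)$. Hence

$$2(d_1+d_2+d_3)+d_4\le12,$$

and $(2,2,2,1)\notin\mathcal D$.

Nevertheless, this point satisfies every valid subset-sum bound:

- Users $1,2,3$ alone achieve sum $6$, with $u=(5,4,2)$, $y_{\{1,2\}}=2$, and $y_{\{1\}}=y_{\{2\}}=y_{\{3\}}=y_{\{1,2,3\}}=1$.
- Users $1,4$ alone achieve sum $7$, with $u_1=u_4=5$, $y_{\{1\}}=3$, and $y_{\{4\}}=y_{\{1,4\}}=2$. This covers the sum over all four users.
- User $3$ alone achieves $2$.
- Every other nonempty subset has coordinate sum at most $5$ and contains a user who alone achieves $5$.

## References

1. A. Gholami Davoodi and S. A. Jafar, "Optimality of simple layered superposition coding in the 3 user MISO BC with finite precision CSIT," arXiv:1801.07419.
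2. Y.-C. Chan, J. Wang and S. A. Jafar, "Towards an extremal network theory – robust GDoF gain of transmitter cooperation over TIN," arXiv:1901.09885.
3. H. Joudeh and G. Caire, "Cellular networks with finite precision CSIT: GDoF optimality of multi-cell TIN and extremal gains of multi-cell cooperation," arXiv:2008.08945.
4. A. Gholami Davoodi and S. A. Jafar, "Aligned image sets under channel uncertainty: settling conjectures on the collapse of degrees of freedom under finite precision CSIT," *IEEE Trans. Inf. Theory* 62 (2016).
5. A. Gholami Davoodi and S. A. Jafar, "Transmitter cooperation under finite precision CSIT: a GDoF perspective," *IEEE Trans. Inf. Theory* 63 (2017).
6. A. Gholami Davoodi, B. Yuan and S. A. Jafar, "GDoF of the MISO BC: bridging the gap between finite precision and perfect CSIT," arXiv:1602.02203.
7. E. Piovano and B. Clerckx, "Optimal DoF region of the K-user MISO BC with partial CSIT," *IEEE Commun. Lett.* 21 (2017), 2368–2371.
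8. J. Edmonds, "Optimum branchings," *J. Res. Nat. Bur. Standards* 71B (1967).
9. J. Bang-Jensen, A. Frank and B. Jackson, "Preserving and increasing local edge-connectivity in mixed graphs," *SIAM J. Discrete Math.* 8 (1995).
10. S. Dezfuli, Z. Friggstad, I. Post and C. Swamy, "Combinatorial algorithms for rooted prize-collecting walks and applications to orienteering and minimum-latency problems," arXiv:2111.07414.
11. M. Held and R. M. Karp, "The traveling-salesman problem and minimum spanning trees," *Oper. Res.* 18 (1970).
12. O. Svensson, J. Tarnawski and L. A. Végh, "A constant-factor approximation algorithm for the asymmetric traveling salesman problem," arXiv:1708.04215.
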